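\documentclass[aps,prl,reprint,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{bm}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Optimal Cavity Modes for Extended Single-Atom Tweezer Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tweezer arrays in optical cavities gain atom number at the expense of single-atom cooperativity. Here, we derive the limit of this trade-off and construct resonators that approach it. For any mirror shape, the cooperativity $\C$ that can be maintained along a row of length $\ell$ obeys $\C\ell\le12\F/k$, with $\F$ the finesse and $k$ the wavenumber. The standard modes of spherical mirrors reach at most $1/\pi$ of this limit. We give closed-form aspheric resonators whose efficiency tends to one. The simplest, a pair of spherical mirrors with a central dimple, doubles the best spherical value. At the finesse and pitch of a recent fiber-cavity experiment, it provides an ideal $\C\ge90$ at each of 80 sites, where the 80-site array of that experiment falls below 6 in its outer rows. We also obtain bounds and gains for planar arrays. The results are analytical and have not been tested experimentally.
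\end{abstract}

\maketitle

In cavity quantum electrodynamics (cavity-QED), the single-atom cooperativity $\C=g^2/(\kappa\gamma)$ sets the quality of state detection, photon exchange and cavity-mediated interactions \cite{Reiserer}. Here $g$ is the coupling strength, and $\kappa$ and $\gamma$ are the cavity and atomic HWHM decay rates. Optical tweezers have added control over each emitter \cite{Deist,Grinkemeyer}, so that a second figure of merit now matters: the number $N$ of resolved atoms that share the mode.

Both figures have risen quickly. Picot \emph{et al.} coupled arrays of up to $20\times4$ sites to a fiber microcavity, measuring a mean cooperativity of 92 with about 9 atoms and of 39 with about 36 atoms \cite{Picot}. A twelve-site array has been operated in another fiber cavity \cite{Roschinski}. Ye \emph{et al.} placed 21 atoms in a cavity with a peak cooperativity of 125 and projected a capacity of 200 \cite{Ye}. Guan \emph{et al.} reached 120 atoms with a peak cooperativity of about 7 in our convention \cite{Guan}. All four experiments use a Gaussian mode, for which a smaller waist raises $\C$ but shrinks the region available to the array.

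Here, we determine how much of this trade-off is imposed by diffraction and how much by the choice of mirrors. We first show that every row of atoms shares a fixed cooperativity budget, set by the finesse and the wavelength, and that spherical mirrors leave at least 68\% of it unused. We then construct modes that use an arbitrarily large fraction of it, together with their mirrors. Finally, we apply them to chains, two-row arrays and wide arrays.

Several ingredients are known. Mirrors matched to the wavefront of a chosen beam go back to graded-phase resonators \cite{Belanger}, and conical ones support Bessel--Gauss modes \cite{Rogel}. Karpov and Horak proposed nonspherical mirrors to enhance the coupling of an emitter \cite{Karpov}. Closest to this work, Hughes and Horak optimized target modes numerically and built retroreflecting mirrors for them, finding large gains for two or more emitters in given cavity geometries \cite{Hughes}. In free-space optics, the axial field is a Fourier transform of the pupil \cite{McCutchen}, and the inverse relation between intensity and length of a focal line underlies axicon and axiparabola design \cite{Sochacki,Oubrerie}. Our contribution is the sharp limit for atom arrays, its separation from all spherical geometries, and an exactly solvable family of resonators that closes the gap.

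\section*{Single-Atom Cooperativity Along a Row of Tweezers}

We consider a two-mirror resonator with a vacuum gap, which loses a fraction $2\pi/\F\ll1$ of its circulating power per round trip. The atoms are many wavelengths away from the mirrors, so evanescent fields are negligible. The mode is $\bm E=\bm E_++\bm E_-$, where each traveling wave
\begin{equation}
\bm E_\pm(\bm r)=\int\bm e_\pm(\bm n)\,e^{ik\bm n\cdot\bm r}\,d\Omega
\end{equation}
is normalized to unit flux, $(2\pi/k)^2\int|\bm e_\pm|^2d\Omega=1$.

Let $V=\int|\bm E|^2d^3r$. A closed transition with unit dipole vector $\bm\epsilon$ has $g^2/\gamma=3\pi c|\bm\epsilon^*\!\cdot\bm E|^2/(k^2V)$, and energy balance gives $\kappa=\pi c/(\F V)$. The cooperativity is thus $3\F|\bm\epsilon^*\!\cdot\bm E|^2/k^2$, which is at most
\begin{equation}
\C(\bm r)=\frac{\Lambda}{2k}\left(|\bm E_+|^2+|\bm E_-|^2\right),\qquad
\Lambda=\frac{12\F}{k}.
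\label{eq:C}
\end{equation}
For a paraxial standing wave $\bm\epsilon\,(\psi e^{ikz}+\mathrm{c.c.})$ with $\int|\psi|^2d^2\rho=1$, this envelope is $\C=(\Lambda/k)|\psi|^2$, and it is reached at every antinode. At a Gaussian waist $w_0$ it gives the usual $24\F/(\pi k^2w_0^2)$ \cite{Tanji}. We write $\C_{\min}$ for its minimum over the region occupied by the array.

The length $\Lambda$ is the budget of a row. Along any straight line, and for any mirror shape,
\begin{equation}
\int\C\,dt\le\Lambda,\qquad\text{hence}\qquad\C_{\min}\,\ell\le\Lambda .
\label{eq:sum}
\end{equation}
To see this, write the line as $\bm r_0+t\hat{\bm t}$. Let $\mu=\bm n\cdot\hat{\bm t}$, and let $\phi$ be the azimuth around $\hat{\bm t}$. Each traveling wave then reads $\int e^{ik\mu t}\bm f(\mu)\,d\mu$, with $\bm f=\int\bm e\,e^{ik\bm n\cdot\bm r_0}d\phi$. Parseval's theorem and the Cauchy--Schwarz inequality in $\phi$ give
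\begin{equation}
\int|\bm E_\pm|^2dt=\frac{2\pi}{k}\int|\bm f|^2d\mu
\le\frac{4\pi^2}{k}\int|\bm e_\pm|^2d\Omega=k ,
\label{eq:parseval}
\end{equation}
which proves Eq.~\eqref{eq:sum} without a paraxial approximation.

For paraxial beams the same steps apply, with the transverse wavevector $\bm K$, the variable $q=K^2/2k$, and $d^2K=k\,dq\,d\phi$. They give
\begin{equation}
\int|\psi(\bm\rho,z)|^2dz\le k\int|\psi|^2d^2\rho .
\label{eq:parax}
\end{equation}
On the axis of an axially symmetric beam the integrand of the $\phi$ integral is constant, so Eq.~\eqref{eq:parax} is an equality. Every such mode carries the full budget, and only its distribution along $z$ remains to be chosen.

A mode could still concentrate its budget on the individual sites. To bound this effect, let the sites $t_j$ be at least $d$ apart. Let $\Delta$ be the power-weighted standard deviation of $k\mu$, taking the larger value of the two waves. We use Gallagher's inequality \cite{Gallagher},
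$I(t_j)\le d^{-1}\!\int I+\frac12\int|I'|$, where $I=|\bm E_\pm|^2$ and the integrals cover the interval of length $d$ centered on $t_j$. After the mean carrier is removed from $\bm E_\pm$, the argument of Eq.~\eqref{eq:parseval} gives $\int|\bm E_\pm'|^2dt\le k\Delta^2$, so that $\frac12\int|I'|\le k\Delta$. Summing over the disjoint intervals yields
\begin{equation}
\sum_j\C(t_j)\le\frac{\Lambda}{d}\,(1+d\Delta).
\label{eq:discrete}
\end{equation}
For waves within an angle $\theta$ of the row, $\Delta\le k\theta^2/4$. At $\lambda=780\,$nm, $d=4.68\,\mu$m and $\theta=0.1$, the correction is below 10\%. Larger gains require $d\Delta\gtrsim1$, that is, large angles or widely separated emitters.

Spherical mirrors fall well short of Eq.~\eqref{eq:sum}. For every Hermite--Gauss or Laguerre--Gauss mode, whatever the cavity length and mirror curvatures, an array of axial extent $\ell$ has
\begin{equation}
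\C_{\min}\,\ell\le\Lambda/\pi .
\label{eq:sph}
\end{equation}
Indeed, these modes satisfy $|\psi|^2\le2/(\pi w_xw_y)$, with $w_{x,y}(z)$ the beam radii. This holds because normalized Hermite functions are bounded by $\pi^{-1/4}$ \cite{Indritz}, and normalized Laguerre functions are matrix elements of the unitary displacement operator.

Each radius obeys $w^2(z)=2|z-p|^2/(k\,\mathrm{Im}\,p)$, where $p$ is the focal position plus $i$ times the Rayleigh range. Let $z_1$ and $z_2$ be the ends of the array. The triangle $z_1,z_2,p$ has area $\ell\,\mathrm{Im}\,p/2\le|z_1-p||z_2-p|/2$, so
\begin{equation}
w(z_1)\,w(z_2)\ge2\ell/k .
\label{eq:ww}
\end{equation}
The geometric mean of $|\psi|^2$ at the two end sites is therefore at most $k/(\pi\ell)$, which is Eq.~\eqref{eq:sph}. Equality holds for the fundamental mode with Rayleigh range $\ell/2$.

\section*{Flat-top cavity modes from Chebyshev superpositions}

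To use the rest of the budget, the axial intensity must be flat over the array and drop quickly outside it. We borrow the pole pattern of the Chebyshev filter \cite{Zverev}, which solves this problem for a frequency response. From here on we work in the paraxial, thin-mirror description of resonators \cite{Siegman}.

For $\mathrm{Im}\,p>0$, the function $G_p=(z-p)^{-1}\exp[ik\rho^2/2(z-p)]$ is a Gaussian beam. Set $a=\ell/2$, choose an integer $n$ and a number $\alpha>0$, and define
\begin{equation}
\psi\propto\sum_{j=1}^n\frac{G_{p_j}}{\prod_{i\ne j}(p_j-p_i)},\qquad
p_j=a\cos(\theta_j-i\alpha),
\label{eq:mode}
\end{equation}
with $\theta_j=(2j-1)\pi/2n$. This mode has $\C_{\min}\ell=\eta_n\Lambda$ on the axial segment $|z|\le a$, where
\begin{equation}
\eta_n=\frac{2n}{\pi}\sin\!\Big(\frac{\pi}{2n}\Big)\,\frac{\tanh n\alpha}{\cosh\alpha}.
\label{eq:eta}
\end{equation}

To derive this, note that on the axis Eq.~\eqref{eq:mode} is the partial-fraction expansion of $1/\prod_j(z-p_j)$. The Chebyshev polynomial $T_n(\cos\omega)=\cos n\omega$ takes the values $\pm i\sinh n\alpha$ at $p_j/a$. The points $p_j$ and $p_j^*$ are thus the $2n$ roots of $T_n^2(z/a)+\sinh^2n\alpha$. Equality in Eq.~\eqref{eq:parax} fixes the normalization:
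\begin{equation}
\C(0,z)=\frac{\Lambda}{aJ}\,\frac{1}{T_n^2(z/a)+\sinh^2n\alpha},
\label{eq:profile}
\end{equation}
with $J=\int dx/[T_n^2(x)+\sinh^2n\alpha]$. At $x=p_j/a$ one has $2T_nT_n'=in\sinh(2n\alpha)/\sin(\theta_j-i\alpha)$. We sum the residues using $\sum_j\cos\theta_j=0$ and $\sum_j\sin\theta_j=1/\sin(\pi/2n)$, and find
\begin{equation}
J=\frac{2\pi\cosh\alpha}{n\sinh(2n\alpha)\sin(\pi/2n)} .
\end{equation}
On the segment, $T_n^2\le1$, with equality at the ends. Hence $\eta_n=2/(J\cosh^2n\alpha)$, which is Eq.~\eqref{eq:eta}.

For $n=1$ the best value is $1/\pi$, as it must be. For $n=2$ and $\sinh\alpha=1/\sqrt2$, it is exactly $2/\pi$. The choices $(n,\alpha)=(4,0.45)$ and $(6,0.35)$ give $0.836$ and $0.903$. With $\alpha=(\ln n)/n$, the three factors of Eq.~\eqref{eq:eta} are at least $1-\pi^2/24n^2$, $1-2/n^2$ and $1-\alpha^2/2$, so
\begin{equation}
\eta_n\ge1-\frac{2.42+\frac12\ln^2n}{n^2}\ \longrightarrow\ 1 .
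\label{eq:conv}
\end{equation}

These modes can also be very homogeneous, since the ratio of the largest to the smallest cooperativity on the segment is $\coth^2n\alpha$. A ripple of 1\% still allows $\eta_6=0.87$. On the axis of a Gaussian mode, the same tolerance allows only $(2/\pi)\times0.1/1.01=0.063$.

We now construct the mirrors, placed at $z=\pm L/2$ with $L>\ell$. If $\psi$ has no zero in these planes, its phase is smooth, and we take the surfaces
\begin{equation}
z_\pm(\rho)=\pm\frac L2-\frac{\arg\psi(\rho,\pm L/2)-\arg\psi(0,\pm L/2)}{k}.
\label{eq:mirror}
\end{equation}
Each reflection turns $\psi$ into $\psi^*$, up to a constant phase, and $\psi^*$ retraces the incident beam \cite{Belanger,Hughes}. Thus $\psi$ is an exact eigenmode with no diffraction loss.

Zeros can always be avoided. The values of $-\psi/G_{p_1}$ on the two planes trace two smooth curves in the complex plane, which have zero area. For almost every $\beta$, and in particular for arbitrarily small ones, $\psi+\beta G_{p_1}$ therefore has no zero on either mirror. For a fixed design the mirror slopes scale as $(k\ell)^{-1/2}$, so the paraxial description improves as the array grows. Together with Eq.~\eqref{eq:conv}, this shows that the constant in Eq.~\eqref{eq:sum} is sharp.

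The two-beam mode needs no such correction. With $b=\ell/4$, $\zeta=z/b$ and $s=k\rho^2/2b$, it reads
\begin{equation}
\psi\propto A_--A_+,\quad A_\pm=\frac{e^{-s/u_\pm}}{u_\pm},\quad u_\pm=1+i(\zeta\pm\sqrt3).
\label{eq:two}
\end{equation}
It is the difference of two beams of waist $w=\sqrt{2b/k}$, focused at $z=\pm\sqrt3\,b$. We choose $L=3\ell/2$, so that the mirrors are at $\zeta=\pm3$ and are reflections of each other. At $\zeta=3$,
\begin{equation}
\ln\frac{A_+}{A_-}=-1.097-0.460\,i+\frac{2\sqrt3}{61}(6-5i)\,s .
\end{equation}
The two beams have equal modulus only at $s=3.22$. Their relative phase there is $-1.37\,$rad, so they never cancel.

At large radius $A_+$ dominates, and the mirror is a sphere of radius $(13+6\sqrt3)\,b/(3+\sqrt3)=4.94\,b$. The departure from this sphere is the phase of $1-A_-/A_+$, which goes from $-2.47\,$rad on the axis to zero at large $s$. Each mirror is thus a sphere with a smooth central dimple of depth $0.39\,\lambda$.

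Finite mirrors have a controlled effect. Let $U$ be the round-trip operator including the apertures, so that $\|U\|\le1$. If each aperture clips a power fraction $\tau$ of $\psi$, then $\|U\psi-\psi\|\le2\sqrt\tau$. Let $r$ be the complex round-trip factor, with $|r|=1-\pi/\F$. A drive matched to $\psi$ builds up the field $(1-rU)^{-1}\psi$ instead of $\psi_0=\psi/(1-r)$. The difference is $r(1-rU)^{-1}(U-1)\psi_0$, whose relative norm is at most $2\sqrt\tau\,\F/\pi$ at any detuning.

For Eq.~\eqref{eq:two}, Eq.~\eqref{eq:parax} gives $\|A_--A_+\|^2=\frac32\|A_\pm\|^2$. An aperture at $s$ therefore has $\sqrt\tau\le\sqrt{2/3}\sum_\pm e^{-s/|u_\pm|^2}$. A mirror radius of $20w$ keeps the field error below $10^{-3}$ for $\F=3.5\times10^4$.

We have not computed the other transverse resonances, but an accidental degeneracy with one of them can be removed. On the mirror, such a partner equals $f\psi$, with $f$ real, continuous and not constant. To first order, a deformation $h$ acts on the pair through the integrals of $h|\psi|^2$ against $1$, $f$ and $f^2$. Take $h$ proportional to the part of $f^2$ orthogonal to $1$ and $f$, with weight $|\psi|^2$. This part is nonzero because $f$ takes more than two values. It shifts the partner without shifting $\psi$ or mixing the two.

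\section*{High-Cooperativity Cavity-QED with Larger Arrays}

We now evaluate these resonators with the parameters of Ref.~\cite{Picot}: $\lambda=780\,$nm, a pitch $d=4.68\,\mu$m, and an ideal peak cooperativity of 132 at a waist of $5.6\,\mu$m. They correspond to $\F=3.5\times10^4$ and $\Lambda=52.4\,$mm. Each tweezer is placed at the antinode nearest to its nominal position, for which we add $0.4\,\mu$m to $\ell$. All values, collected in Table~\ref{tab}, refer to atoms at rest.

\begin{table}[b]
\caption{\textbf{Minimum cooperativity over the array} for $\Lambda=52.4\,$mm and $d=4.68\,\mu$m. Spherical values are upper bounds over all cavity lengths and curvatures, from Eq.~\eqref{eq:sph} for chains and Eq.~\eqref{eq:gauss} for two rows. The six-beam values allow for the arbitrarily small correction $\beta$. A dash marks a case not evaluated.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
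Sites & Spherical & Two beams & Six beams & Limit $\Lambda/\ell$\\
\hline
$20\times1$ & $\le187$ & 373 & 529 & 586\\
$80\times1$ & $\le45.1$ & 90 & 127 & 142\\
$200\times1$ & $\le17.9$ & 35.8 & 50 & 56\\
$40\times2$ & $\le72$ & -- & -- & 286\\
$100\times2$ & $\le32.7$ & $\ge48$ & -- & 113
\end{tabular}
\end{ruledtabular}
\end{table}

We start with chains. The 20-site chain of Ref.~\cite{Picot} has an ideal cooperativity of 117 at its ends. The two-beam resonator raises the minimum to 373, with a mirror spacing of $134\,\mu$m, close to that of the experiment.

The largest array of Ref.~\cite{Picot} has 80 sites, and its outer rows have an ideal cooperativity of 5.7. In the two-beam resonator, a chain of 80 sites has $90\le\C\le121$ throughout. This design has $w=4.8\,\mu$m, $L=555\,\mu$m, an outer radius of curvature of $457\,\mu$m, a dimple depth of $0.31\,\mu$m and a mirror radius of $96\,\mu$m. Neglecting penetration into the coatings, $\kappa/2\pi=3.8\,$MHz and $g/2\pi\ge32\,$MHz, so every atom is strongly coupled.

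We next add rows, in the plane $y=0$. For fixed $n$ and $\alpha$, the ratio $\psi(\rho,z)/\psi(0,z)$ is a continuous function of $k\rho^2/\ell$ and $z/\ell$ alone. It tends to one uniformly on the array as $k\rho^2/\ell\to0$. A fixed number $M$ of long rows can therefore each receive the fraction $\eta_n$ of the budget. Also $\Delta\propto1/\ell$ for these modes. At a given minimum cooperativity and for $\F\to\infty$, the largest number of sites is consequently
\begin{equation}
N=[1+o(1)]\,M\,\frac{6}{\pi}\,\frac{\F}{\C_{\min}}\,\frac{\lambda}{d}.
\label{eq:N}
\end{equation}
The Chebyshev resonators reach this number, and by Eq.~\eqref{eq:discrete} no mode with $d\Delta\to0$ exceeds it. By Eq.~\eqref{eq:sph}, it is $\pi$ times the spherical optimum for the same number of rows.

At finite length, the two-beam mode satisfies, for $|z|\le\ell/2$ and $s=2k\rho^2/\ell\le1/4$,
\begin{equation}
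\C(\rho,z)\ge\frac{2\Lambda}{\pi\ell}\,e^{-s}\Big(1-\frac s2-\frac{s^2}{7}\Big)^2 .
\label{eq:off}
\end{equation}
To show this, write $1/u_\mp=m\pm\delta$ and $P=|u_+u_-|^2=\zeta^4-4\zeta^2+16$. On the array, $12\le P\le16$, $|\delta|^2=3/P\le1/4$, $|m|^2=(1+\zeta^2)/P\le5/12$, and $\mathrm{Re}\,m=(4+\zeta^2)/P\le8/P$. Equation~\eqref{eq:two} gives
\begin{equation}
\frac{\psi(\rho,z)}{\psi(0,z)}=e^{-sm}\Big[\cosh s\delta-m\,\frac{\sinh s\delta}{\delta}\Big].
\end{equation}
By its power series, the bracket differs from $1-sm$ by at most $s^2/7$. In units of its minimum, the axial amplitude is $v=4/\sqrt P\in[1,2/\sqrt3]$. The amplitude at radius $\rho$ is thus at least $v\,e^{-sv^2/2}(1-sv^2/2-s^2/7)$. This function is log-concave in $v$, so its minimum lies at an endpoint. For $s\le1/4$, its value at $v=2/\sqrt3$ exceeds that at $v=1$ by a factor of at least $1.05$, and Eq.~\eqref{eq:off} follows.

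For comparison, take a fundamental Gaussian mode, possibly astigmatic along $x$ and $y$, and an array of width $W$. At each end, one corner lies at least $W/2$ from the beam center. The geometric mean over these two corners gives
\begin{equation}
\C_{\min}\le\frac{2\Lambda}{\pi k}\,\frac{e^{-W^2/2X}}{\sqrt{XY}},\qquad X,Y\ge\frac{2\ell}{k},
\label{eq:gauss}
\end{equation}
where $X=w_x(z_1)w_x(z_2)$ and $Y=w_y(z_1)w_y(z_2)$ obey Eq.~\eqref{eq:ww}. Folding 80 sites into two rows thus helps a spherical cavity, but leaves it below the two-beam chain (Table~\ref{tab}).

For $100\times2$ sites, Eqs.~\eqref{eq:off} and \eqref{eq:gauss} show a gain of at least 1.47. At the finesse $9.5\times10^4$ of Ref.~\cite{Ye} and the same pitch $d$, all 200 sites would have $\C>129$, above the peak value of that cavity. No fundamental Gaussian mode can give this array a minimum above 89.

Finally, we let the width vary freely. A paraxial mode with $\C\ge\C_{\min}$ on a whole $W\times\ell$ rectangle obeys
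\begin{equation}
\C_{\min}\le\frac{\Lambda}{W\sqrt{k\ell}},\qquad
W\ell\le\frac{1}{\sqrt k}\Big(\frac{\Lambda}{\C_{\min}}\Big)^{3/2}.
\label{eq:plane}
\end{equation}
To prove this, let $\varphi$ be $\psi$ with its propagation along $x$ undone. This operation is unitary in $x$, so it preserves $Q(z)=\int|\psi(x,0,z)|^2dx$. For each pair $x,x'$, the product $\varphi(x,y,z)\varphi(x',y',z)$ is a paraxial beam in the variables $(y,y')$, a device familiar from sharp Strichartz estimates \cite{HZ}. Applying Eq.~\eqref{eq:parax} at $y=y'=0$ and integrating over $x$ and $x'$ gives $\int Q^2dz\le k$. Since $Q\ge kW\C_{\min}/\Lambda$ along the array, the first inequality follows. Multiplying its square by Eq.~\eqref{eq:sum} gives the second.

The number of sites in such a rectangle therefore grows at most as $(\F/\C_{\min})^{3/2}(\lambda/d)^2$, for any mirror shape. Maximizing Eq.~\eqref{eq:gauss} over $W^2/X$ shows that Gaussian modes cover at most a fraction $\frac12(2/\pi)^{3/2}\sqrt{2/(3e)}=0.126$ of the area allowed by Eq.~\eqref{eq:plane}. With $s=kW^2/2\ell=1/6$, Eq.~\eqref{eq:off} gives at least $0.173$ for the two-beam mode, a gain of 38\%.

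For wide arrays, $kW^2\gg\ell$, diffraction along $x$ becomes negligible. A flat-top profile in $x$, as in mesa beams \cite{Mesa}, multiplied by a Gaussian of Rayleigh range $\ell/2$ in $y$, then approaches $1/\sqrt\pi$ of the first bound in Eq.~\eqref{eq:plane}. This is $\sqrt{\pi e/2}\simeq2.07$ times the maximum of Eq.~\eqref{eq:gauss}. We have not determined the sharp constants for these planar geometries.

Several points must be settled before these designs can be used. We have assumed that shaped mirrors retain the finesse of spherical ones. Their tolerance to figure errors and misalignment depends on the transverse spectrum, which requires a numerical study, and we have given an explicit mirror profile only for $n=2$. Thermal motion is not included; in Ref.~\cite{Picot} it is the main suspected cause of the reduction from 132 to the measured 88. Longer arrays also need a wider imaging field, and a commensurate trapping lattice would require a separate design.

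\vspace{0.5cm}

In conclusion, the finesse and the wavelength fix a cooperativity budget $12\F/k$ for each row of an atom array. The standard modes of spherical mirrors use at most $1/\pi$ of it, two dimpled mirrors use $2/\pi$, and Chebyshev resonators approach all of it. This determines the asymptotically optimal trade-off between atom number and cooperativity for a fixed number of rows in low-divergence modes. It also indicates a route to about a hundred resolved atoms, each with an ideal cooperativity near one hundred, at the finesse of existing fiber cavities.

\end{document}
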